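\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\les}{\lesssim}
\newcommand{\nab}{\nabla}
\newcommand{\MM}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[A short proof of the geometric LP theorem]
{A short proof of the geometric Littlewood--Paley theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the main theorem of the
Klainerman--Rodnianski Littlewood--Paley theory for tensors on a compact
surface. It rests on the spectral theorem, the maximum principle and Nash's
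inequality. The same argument gives the sharp Bernstein inequality for tensors
with no assumption on the curvature. We also determine exactly when sums of
projections over intervals are uniformly bounded in $L^p$.
\end{abstract}
\maketitle

\section{Introduction}

Classical Littlewood--Paley (LP) theory studies a function $f$ on $\R^2$ through
its pieces $P_kf$ of frequency about $2^k$. Most applications use only four
facts about these pieces.

\smallskip
{\bf LP 1.} {\sl Almost orthogonality.} Pieces of distant frequencies do not
interact, and $\sum_k\|P_kf\|_{L^2}^2\les\|f\|_{L^2}^2$.

{\bf LP 2.} {\sl $L^p$-boundedness.} The $P_k$, and their sums over intervals,
are uniformly bounded in $L^p$.

{\bf LP 3.} {\sl Finite band property.} A derivative acts on $P_kf$ like the
factor $2^k$.

{\bf LP 4.} {\sl Bernstein inequality.}
$\|P_kf\|_{L^p}\les2^{k(1-2/p)}\|f\|_{L^2}$ for $2\le p\le\infty$.
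\smallskip

Following Stein \cite{St}, Klainerman and Rodnianski \cite{KR} defined the
pieces of a tensorfield $F$ on a compact surface $S$ by averaging its heat flow,
\[
P_kF=\int_0^\infty 4^km(4^k\tau)\,U(\tau)F\,d\tau,\qquad U(\tau)=e^{\tau\Delta}.
\]
Their main theorem, \cite[Theorem 5.5]{KR}, gives analogues of {\bf LP 1--4}
and a commutator estimate, with constants that need very little control of the
metric. Its proof uses a series of energy identities, the Cotlar--Stein lemma
and a family of Gagliardo--Nirenberg inequalities, and it gives {\bf LP 4} for
$p<\infty$. The case $p=\infty$ is a second theorem, \cite[Theorem 10.1]{KR}.
That one is reached through Bochner identities, fractional powers of $\Delta$
and product estimates in Besov spaces, and its constants depend on the Gauss
curvature. The resulting lack of a Bernstein inequality for tensors is an
obstacle in \cite{KR2}, and the curvature dependent version is the one used in
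later work such as \cite{Sz}.

We prove both theorems at once, with none of these tools. Every estimate for a
single $P_k$ is either a bound on a function of one real variable or the average
in $\tau$ of one of the three inequalities
\begin{gather*}
\|U(\tau)\|_{L^p\to L^p}\le1,\qquad
\|U(\tau)\|_{L^2\to L^\infty}\les1+\tau^{-1/2},\\
\|[U(\tau),F]\|_{L^2\to L^2}\les\tau^{1/2}\|\nab F\|_{L^\infty}.
\end{gather*}
Each of the three takes a few lines. Curvature does not appear because two
covariant derivatives are never commuted. A fourth inequality for the heat flow
serves only for the sums in {\bf LP 2}, which are included in the statement of
\cite[Theorem 5.5]{KR} but are not treated in its proof.

Three clauses of that statement are false if read literally. We prove the
corrected clauses and show that the corrections are forced.
\begin{itemize}
\item[a)] The bound for sums over intervals holds for every $m$ when
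$1<p<\infty$. For $p=1,\infty$ it holds on all surfaces if and only if
$\sum_kP_k$ is a multiple of the identity off the kernel of $\Delta$. This
includes the partitions of unity used in \cite{KR}.
\item[b)] The reproducing property gives a square for even convolution powers.
For odd powers it gives a product of two different projections.
\item[c)] In the identity $\Delta P_k=4^k\bar P_k$, the order of the moment
condition drops by one.
\end{itemize}
All other assertions are proved as printed or in a stronger form.

Most of the ingredients are classical. Pointwise domination of the tensor heat
flow by the scalar one is due to Hess, Schrader and Uhlenbrock \cite{HSU}; it is
used for covariant heat flows in \cite{Tao}, among other places. The
$L^2\to L^\infty$ bound is Nash's \cite{Na}, and we close its proof with a
supremum argument of the kind used by Coulhon \cite{Co}. For the derivation of
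scalar Bernstein inequalities from heat kernel bounds see \cite{IO}. Shao
\cite{Sh} used the spectral theorem for the $L^2$ theory of a different family
of projections on surfaces. From \cite{KR} we keep the Duhamel argument for the
commutator, and the factorization suggested there in Remark 5.6. The fourth
inequality is a bilinear embedding, and the bound it yields is of the type of
Stein's theorem on Laplace transform multipliers \cite{St}. Such bounds are
usually proved with martingales \cite{BBC} or with the Bellman function of
Nazarov and Treil \cite{NT,DV,CD}. We borrow the mixed term of that function,
but use a scalar heat flow as a weight, which reduces the proof to one energy
estimate.

Section 2 contains the only use of coordinates. Section 3 proves the four
estimates for the heat flow. Section 4 states and proves the theorem. Section 5,
which is not needed for the proof, justifies a)--c).

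\section{A calculus inequality}

Throughout, $(S,\gamma)$ is a smooth compact Riemannian surface without
boundary. Tensorfields are real, smooth and of arbitrary rank. We write
$\|\cdot\|_p$ for the $L^p(S)$ norm and $\ip{\cdot}{\cdot}$ for the $L^2$ scalar
product.

Fix a finite atlas in whose charts
\begin{equation}\label{eq:chart}
c^{-1}|\xi|^2\le\gamma_{ab}\xi^a\xi^b\le c|\xi|^2,
\end{equation}
and a subordinate partition of unity $(\chi_j)$. Condition \eqref{eq:chart} is
one half of the \emph{weak regularity} assumption of \cite{KR}. The other half,
an $L^2$ bound on the Christoffel symbols, will not be needed.

The constants in Propositions \ref{pr:nash} and \ref{pr:smooth} and in part vi)
of Theorem \ref{thm:LP} depend on $S$ through $c$, the number of charts and
$\max_j\|\nab\chi_j\|_\infty$.\footnote{The calculus inequalities of \cite{KR}
are also proved with a partition of unity and have the same implicit
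dependence. Thin flat tori show that $c$ alone is not enough.} All other
constants are independent of $S$. Constants may depend on the functions
$m,\tilde m$ below, on the ranks of the tensors and, in
Proposition \ref{pr:bil} and the bound for sums derived from it, on $p$.

\begin{proposition}[Nash's inequality]\label{pr:nash}
For every tensorfield $F$,
\[
\|F\|_2^2\les\|F\|_1\big(\|\nab F\|_2+\|F\|_2\big).
\]
\end{proposition}

\begin{proof}
Let $f$ be Lipschitz with compact support in $\R^2$. Splitting
$\int|\hat f|^2$ at $|\xi|=R$ gives
$\|f\|_2^2\les R^2\|f\|_1^2+R^{-2}\|\partial f\|_2^2$, and the best $R$ gives
$\|f\|_2^2\les\|f\|_1\|\partial f\|_2$. Apply this to each $f=\chi_j|F|$ in its
chart, use \eqref{eq:chart} and $|\nab|F||\le|\nab F|$ a.e., and sum over $j$.
\end{proof}

\section{The heat flow on $S$}

Let $L=-\Delta=\nab^*\nab$ and $U(\tau)=e^{-\tau L}$. Since $L$ is elliptic,
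selfadjoint and nonnegative, it has an orthonormal basis of smooth eigentensors.
Hence
\begin{equation}\label{eq:spec}
\|\psi(L)F\|_2\le\sup_{\lambda\ge0}|\psi(\lambda)|\,\|F\|_2,\qquad
\|\nab F\|_2=\|L^{1/2}F\|_2.
\end{equation}
In particular
\begin{equation}\label{eq:grad}
\|\nab U(\tau)F\|_2\le(2\tau)^{-1/2}\|F\|_2.
\end{equation}

\begin{proposition}\label{pr:dom}
For $1\le p<\infty$ we have $|U(\tau)F|^p\le U(\tau)(|F|^p)$ pointwise.
Consequently
\begin{equation}\label{eq:Lp}
\|U(\tau)F\|_p\le\|F\|_p,\qquad1\le p\le\infty.
\end{equation}
\end{proposition}

\begin{proof}
Let $u=U(\tau)F$ and $f=(|u|^2+\epsilon)^{1/2}$. Then $|\nab f|\le|\nab u|$, so
\[
f\,(\partial_\tau-\Delta)f=|\nab f|^2-|\nab u|^2\le0.
\]
Thus $f$ is a subsolution of the scalar heat equation, and so is $f^p$ by
convexity. Apply the maximum principle and let $\epsilon\to0$. Integration over
$S$ gives \eqref{eq:Lp} for $p<\infty$, and we then let $p\to\infty$.
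\end{proof}

\begin{proposition}\label{pr:smooth}
We have $\|U(\tau)F\|_\infty\les(1+\tau^{-1/2})\|F\|_2$.
\end{proposition}

\begin{proof}
Let $u(\tau)=U(\tau)F$, $\rho(\tau)=1+\tau^{-1/2}$ and
$X=\sup_{\tau>0}\|u(\tau)\|_2/\rho(\tau)$, which is finite. By
\eqref{eq:grad} and \eqref{eq:Lp},
\[
\|\nab u(\tau)\|_2+\|u(\tau)\|_2\le\rho(\tau)\|u(\tau/2)\|_2\le2X\rho(\tau)^2,
\qquad\|u(\tau)\|_1\le\|F\|_1.
\]
Nash's inequality for $u(\tau)$ now gives $X^2\les X\|F\|_1$. Hence
$\|U(\tau)F\|_2\les\rho(\tau)\|F\|_1$, which is the dual of the claim.
\end{proof}

Let $F\cdot G$ be any contraction of $F\otimes G$, and write
$[T,F]\cdot G=T(F\cdot G)-F\cdot TG$.

\begin{proposition}\label{pr:comm}
We have $\|[U(\tau),F]\cdot G\|_2\les\tau^{1/2}\|\nab F\|_\infty\|G\|_2$.
\end{proposition}

\begin{proof}
Let $g=U(s)G$ and $h=U(\tau-s)H$, where $\|H\|_2=1$. After an integration by
parts the terms in which $F$ is not differentiated cancel:
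\[
\frac d{ds}\ip{F\cdot g}h=\ip{\nab_aF\cdot g}{\nab^ah}
-\ip{\nab_aF\cdot\nab^ag}h.
\]
By \eqref{eq:grad} this is
$O\big(((\tau-s)^{-1/2}+s^{-1/2})\|\nab F\|_\infty\|G\|_2\big)$. Its integral
over $0<s<\tau$ is $-\ip{[U(\tau),F]\cdot G}H$.
\end{proof}

The last estimate is used only for sums of projections.

\begin{proposition}\label{pr:bil}
For $1<p<\infty$ and $1/p+1/p'=1$,
\[
\int_0^\infty\!\!\int_S|\nab U(\tau)F|\,|\nab U(\tau)G|\,d\tau
\les\|F\|_p\|G\|_{p'}.
\]
\end{proposition}

\begin{proof}
We may assume that $p\ge2$ and $\|F\|_p=\|G\|_{p'}=1$. Put $r=p'$ and
$a=2-r\in[0,1)$. Choose a smooth function $w_0>|F|^{p-1}+|G|$ with
$\|w_0\|_r\le3$, and let $u,v,w$ be the heat flows of $F,G,w_0$. Then $w>0$, and
Proposition \ref{pr:dom} gives $|u|\le w^{r-1}$ and $|v|\le w$. In other words,
\begin{equation}\label{eq:weights}
w^a|u|^2\le w^r,\qquad w^{-a}|v|^2\le w^r.
\end{equation}
Integrating by parts,
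\[
\frac d{d\tau}\int_Sw^a|u|^2=-\int_S\Big(2w^a|\nab u|^2
+2aw^{a-1}\nab w\cdot\nab|u|^2+a(a-1)w^{a-2}|u|^2|\nab w|^2\Big).
\]
The middle term is at most $w^a|\nab u|^2+4w^{a-2}|u|^2|\nab w|^2$ in absolute
value, and $|a(a-1)|\le2$. By \eqref{eq:weights}, therefore,
\[
\frac d{d\tau}\int_Sw^a|u|^2+\int_Sw^a|\nab u|^2
\le6\int_Sw^{r-2}|\nab w|^2=-\frac6{r(r-1)}\,\frac d{d\tau}\int_Sw^r.
\]
Integration in $\tau$ gives
$\int_0^\infty\!\int_Sw^a|\nab u|^2\les\int_Sw_0^r\les1$. Only $|a|\le1$ and
\eqref{eq:weights} were used, so in the same way
$\int_0^\infty\!\int_Sw^{-a}|\nab v|^2\les1$. Now apply Cauchy--Schwarz.
\end{proof}

\section{Invariant Littlewood--Paley projections}

\begin{definition}
Fix an integer $N\ge0$. Let $\MM=\MM^N$ be the class of real Schwartz functions
$m$ on $[0,\infty)$ such that
\begin{equation}\label{eq:mom}
\int_0^\infty\tau^i\,\partial_\tau^jm(\tau)\,d\tau=0,\qquad i+j\le N.
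\end{equation}
For any function $n$ write $n_k(\tau)=4^kn(4^k\tau)$. The LP projections of
$m\in\MM$, and their sums over intervals $I\subset\Z$, are
\[
P_kF={}^{(m)}\!P_kF=\int_0^\infty m_k(\tau)U(\tau)F\,d\tau,\qquad
P_I=\sum_{k\in I}P_k.
\]
Let $\varphi(\lambda)=\int_0^\infty m(\tau)e^{-\lambda\tau}d\tau$. We call $m$
\emph{balanced} if $\Phi(\lambda)=\sum_{k\in\Z}\varphi(4^{-k}\lambda)$ is
constant on $(0,\infty)$.\footnote{The normalization $\sum_kP_k=\mathrm{Id}$ of
\cite{KR} must be read off the kernel of $L$, since $\varphi(0)=0$. By Weyl's
law and $\Phi(4\lambda)=\Phi(\lambda)$, it is then equivalent to $\Phi\equiv1$.}
\end{definition}

We also write $a\star b(\tau)=\int_0^\tau a(s)b(\tau-s)\,ds$, and $m^{\star\ell}$
for the $\ell$-th convolution power. The estimates below use \eqref{eq:mom} only
through $\int m=0$. This condition makes the primitive
$M(\tau)=\int_0^\tau m=-\int_\tau^\infty m$ satisfy
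$|M(\tau)|\les\min(\tau,\tau^{-2})$.

\begin{lemma}\label{le:symbol}
We have $P_k=\varphi(4^{-k}L)$ and
\begin{equation}\label{eq:phi}
|\varphi(\lambda)|\les\min(\lambda,\lambda^{-1}).
\end{equation}
Moreover
\begin{equation}\label{eq:factor}
LP_k=4^kA_k,\qquad P_k=4^{-k}B_kL,
\end{equation}
where $A_k=m(0)+\int_0^\infty(m')_kU\,d\tau$ and $B_k=\int_0^\infty M_kU\,d\tau$.
The operators $P_k,A_k,B_k$ are bounded in $L^p$, uniformly in $k$ and in
$1\le p\le\infty$.
\end{lemma}

\begin{proof}
The formula for $P_k$ is a change of variables. Integration by parts gives
\[
\lambda\varphi(\lambda)=m(0)+\int_0^\infty m'(\tau)e^{-\lambda\tau}d\tau,\qquad
\varphi(\lambda)=\lambda\int_0^\infty M(\tau)e^{-\lambda\tau}d\tau.
\]
These imply \eqref{eq:phi} and, with $4^{-k}L$ in place of $\lambda$,
\eqref{eq:factor}. The $L^p$ bounds follow from \eqref{eq:Lp}, since $m,m',M$
are integrable and $n\mapsto n_k$ preserves the $L^1$ norm.
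\end{proof}

In particular the $P_k$ are selfadjoint and commute with all functions of $L$.
The series $P_IF$ converges uniformly for every $I$. Indeed, write $F=F_0+LG$
with $LF_0=0$ and $G$ smooth. Then $P_kF_0=0$, and \eqref{eq:factor} gives
$\|P_kF\|_\infty\les\min(4^k\|G\|_\infty,4^{-k}\|LF\|_\infty)$.

\begin{theorem}\label{thm:LP}
Let $P_k,\tilde P_k$ be the LP projections of $m,\tilde m\in\MM$. The following
hold uniformly in $k,k'$ and $I$.

\smallskip
{\rm i)} {\sl $L^p$-boundedness.} We have $\|P_kF\|_p\les\|F\|_p$ for
$1\le p\le\infty$, and
\begin{equation}\label{eq:sum}
\|P_IF\|_p\les\|F\|_p
\end{equation}
for $1<p<\infty$. If $m$ is balanced, \eqref{eq:sum} holds for
$1\le p\le\infty$.

\smallskip
{\rm ii)} {\sl Almost orthogonality.} For $1\le p\le\infty$,
\[
\|P_k\tilde P_{k'}F\|_p\les2^{-2|k-k'|}\|F\|_p.
\]

{\rm iii)} {\sl Bessel inequality.} $\sum_k\|P_kF\|_2^2\les\|F\|_2^2$.

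\smallskip
{\rm iv)} {\sl Reproducing property.} If $\bar m=m^{\star\ell}$ with $\ell\ge2$,
there are $a,b\in\MM$, equal when $\ell$ is even, such that $\bar m=a\star b$
and ${}^{(\bar m)}\!P_k={}^{(a)}\!P_k\,{}^{(b)}\!P_k$.

\smallskip
{\rm v)} {\sl Finite band property.} For $1\le p\le\infty$,
\[
\|\Delta P_kF\|_p\les2^{2k}\|F\|_p,\qquad\|P_kF\|_p\les2^{-2k}\|\Delta F\|_p.
\]
If $N\ge1$, then $\Delta P_k=2^{2k}\,{}^{(\bar m)}\!P_k$ with
$\bar m=-m'\in\MM^{N-1}$. In $L^2$,
\[
\|\nab P_kF\|_2+\|P_k\nab F\|_2\les2^k\|F\|_2,\qquad
\|P_kF\|_2\les2^{-k}\|\nab F\|_2.
\]

{\rm vi)} {\sl Bernstein inequality.} For $2\le p\le\infty$,
\begin{align*}
\|P_kF\|_p&\les(2^{(1-\frac2p)k}+1)\|F\|_2,&\|P_{<0}F\|_p&\les\|F\|_2,\\
\|P_kF\|_2&\les(2^{(1-\frac2p)k}+1)\|F\|_{p'},&\|P_{<0}F\|_2&\les\|F\|_{p'}.
\end{align*}

{\rm vii)} {\sl Commutator estimate.}
$\|[P_k,F]\cdot G\|_2\les2^{-k}\|\nab F\|_\infty\|G\|_2$.
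\end{theorem}

\begin{proof}
We leave the sums in i) to the end. The bound for a single $P_k$ is in
Lemma \ref{le:symbol}.

\smallskip
ii) By symmetry let $k\ge k'$. Then \eqref{eq:factor} gives
$P_k\tilde P_{k'}=4^{k'-k}B_k\tilde A_{k'}$.

\smallskip
iii) By \eqref{eq:phi}, the function $\sum_k\varphi(4^{-k}\lambda)^2$ is
bounded. Apply \eqref{eq:spec}.

\smallskip
iv) Take $a=m^{\star\lfloor\ell/2\rfloor}$ and $b=m^{\star\lceil\ell/2\rceil}$.
The Laplace transform turns $\star$ into multiplication, which gives the formula
for the projections. Also $\MM$ is closed under $\star$. Indeed, by integration
by parts \eqref{eq:mom} says that $\int\tau^jm=0$ for $j\le N$ and
$m^{(j)}(0)=0$ for $j<N$, and both conditions pass to convolutions.

\smallskip
v) The $L^p$ bounds follow from \eqref{eq:factor}. So does the identity, since
$m(0)=0$ when $N\ge1$. By \eqref{eq:phi},
\[
|\varphi(4^{-k}\lambda)|\les\min(2^k\lambda^{-1/2},2^{-k}\lambda^{1/2}),
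\]
and \eqref{eq:spec} gives the $L^2$ bounds for $\nab P_kF$ and $P_kF$. The bound
for $P_k\nab F$ follows by duality, because $|\nab^*H|\le\sqrt2\,|\nab H|$.

\smallskip
vi) By duality and $\|H\|_p\le\|H\|_2^{2/p}\|H\|_\infty^{1-2/p}$, it suffices to
prove the first line for $p=2$ and $p=\infty$. Proposition \ref{pr:smooth} gives
\[
\|P_kF\|_\infty\les\|F\|_2\int_0^\infty|m_k(\tau)|(1+\tau^{-1/2})\,d\tau
\les(1+2^k)\|F\|_2.
\]
Likewise $(1+L)^{-1}=\int_0^\infty e^{-\tau}U(\tau)\,d\tau$ is bounded from
$L^2$ to $L^2$ and to $L^\infty$. Finally $(1+L)P_{<0}$ is bounded in $L^2$,
since $\sum_{k<0}|\varphi(4^{-k}\lambda)|\les\min(1,\lambda^{-1})$ by
\eqref{eq:phi}.

\smallskip
vii) Integrate Proposition \ref{pr:comm} against $|m_k|$, and note that
$\int_0^\infty|m_k|\tau^{1/2}d\tau\les2^{-k}$.

\smallskip
i) We may assume that $I$ is finite. Let $1<p<\infty$. The second identity in
\eqref{eq:factor} reads
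\[
\ip{P_kF}G=\int_0^\infty M(4^k\tau)\,
\ip{\nab U(\tau/2)F}{\nab U(\tau/2)G}\,d\tau.
\]
Since $\sum_k|M(4^k\tau)|\les1$, Proposition \ref{pr:bil} gives
$\sum_k|\ip{P_kF}G|\les\|F\|_p\|G\|_{p'}$. This proves \eqref{eq:sum}.

Now let $m$ be balanced. The function $\sigma(\tau)=\sum_kM(4^k\tau)$ is bounded
and $C^1$ on $(0,\infty)$, and
\begin{equation}\label{eq:sigma}
\Phi(\lambda)=\lambda\int_0^\infty\sigma(\tau)e^{-\lambda\tau}d\tau.
\end{equation}
By uniqueness of the Laplace transform $\sigma$ is constant, so
$\sum_km_k=\sigma'=0$. Hence
\[
n:=\sum_{k\le0}m_k=-\sum_{k>0}m_k.
\]
The first sum is $O(1)$ and the second is $O(\tau^{-2})$, so $n$ is integrable.
As $\sum_{j<k\le l}m_k=n_l-n_j$, \eqref{eq:Lp} gives
$\|P_IF\|_p\le2\|n\|_{L^1}\|F\|_p$ for all $1\le p\le\infty$.
\end{proof}

\begin{remark}
For $p<\infty$, part vi) is the weak Bernstein inequality of \cite{KR}. For
$p=\infty$ it gives all the inequalities of \cite[Theorem 10.1]{KR}, for scalars
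and for tensors, with the curvature terms deleted. The second commutator
estimate of \cite[Theorem 5.5]{KR} has the additional term
$2^{-2k}\|\Delta F\|_\infty\|G\|_2$ on the right, and so follows from vii).
\end{remark}

\section{Sharpness of the statement}

We show that the three corrections listed in the introduction cannot be avoided.
Let $\mathbb T^2=(\R/2\pi\Z)^2$ be the flat torus.

\begin{proposition}
If $m\in\MM$ is not balanced, then \eqref{eq:sum} fails for scalars on
$\mathbb T^2$ when $p=1$ and when $p=\infty$. Every class $\MM^N$ contains such
an $m$.
\end{proposition}

\begin{proof}
By selfadjointness it suffices to consider $p=\infty$. Suppose that $P_\Z$ is
bounded in $L^\infty$. On functions of $x=x^1$ alone, the functional
$f\mapsto(P_\Z f)(0)$ is then given by a finite measure $\mu$ on the circle, and
$\int\cos(nx)\,d\mu=\Phi(n^2)$ for $n\ge1$. By dominated convergence,
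\[
\frac1J\sum_{n=1}^J\Phi(n^2)\longrightarrow\mu(\{0\})\qquad(J\to\infty).
\]
Fix $s>0$ and take $J=\lfloor2^js\rfloor$. The function $\Phi$ is bounded and
continuous on $(0,\infty)$, and $\Phi(n^2)=\Phi((2^{-j}n)^2)$. So the left side
is a Riemann sum, which tends to $s^{-1}\int_0^s\Phi(x^2)\,dx$ as $j\to\infty$.
This average is therefore independent of $s$, and $\Phi$ is constant.

For an example take $0\ne b\in C_c^\infty((1,4))$ and $m=b^{(N+1)}\in\MM^N$. On
$[1,4]$ we have $\sigma=b^{(N)}$, which is not constant. By \eqref{eq:sigma},
neither is $\Phi$.
\end{proof}

\begin{remark}
In iv) one cannot require $a=b$ for odd $\ell$. The Laplace transform of
$a\star a$ is nonnegative. If $m\ne0$, those of $m^{\star\ell}$ and
$(-m)^{\star\ell}=-m^{\star\ell}$ cannot both be nonnegative.
\end{remark}

\begin{remark}
In v) there is no other choice of $\bar m$. If the identity holds on
$\mathbb T^2$ for all $k$, the Laplace transform of $\bar m$ equals
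$-\lambda\varphi(\lambda)$ on the dense set $\{4^{-k}n^2\}$. This forces
$m(0)=0$ and $\bar m=-m'$, which belongs to $\MM^N$ exactly when $m^{(N)}(0)=0$.
\end{remark}

\end{document}
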